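\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Fusion rules for general free wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible representations of an arbitrary free wreath product of compact quantum groups, and compute their tensor products. Any action on a finite dimensional $C^*$-algebra is allowed, the base can change from orbit to orbit, and there can be amalgamation. We also determine exactly which quantum reflection groups $H_n^{s+}$ have a simple reduced algebra. This includes $S_5^+,S_6^+,S_7^+$.
\end{abstract}

\maketitle

\section*{Introduction}

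The irreducible representations of a classical wreath product $G\wr H$ are built from representations of $G$ and of certain subgroups of $H$. The free wreath product $G\wr_*H$ of Bichon \cite{bic} is the analogous operation for compact quantum groups, and one would like to know its representations in the same generality.

The basic result is due to Banica and Vergnioux \cite{bve}, who found the fusion rules of the quantum reflection groups $H_n^{s+}=\mathbb Z_s\wr_*S_n^+$, for $n\geq4$. Their theorem has been extended in several stages.
\begin{enumerate}
\item Lemeux \cite{lem} replaced $\mathbb Z_s$ by any group dual, and Lemeux and Tarrago \cite{lta} by any compact matrix quantum group of Kac type.

\item Fima and Pittau \cite{fpi} allowed any $G$, with $H$ the full quantum automorphism group of a finite dimensional $C^*$-algebra.

\item Tarrago and Wahl \cite{twa} related $G\wr_*H$ to the Bisch-Jones free product of planar algebras, and Valvekens \cite{val} showed that its representation category is Morita equivalent to a free product. Here $G$ is a matrix quantum group of Kac type, and the action of $H$ is faithful, centrally ergodic, and preserves the Markov trace. Under these assumptions the fusion rules can be extracted from their work.
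\end{enumerate}

Meanwhile the construction itself has become more general. Freslon \cite{fre} introduced amalgamation, Fima and Troupel \cite{ft2} allowed arbitrary actions, and van Dobben de Bruyn, Freslon, Kar, Roberson and Zeman \cite{dob} let $G$ depend on the orbit. For certain products of classical groups the intertwiners were described by Qiu \cite{qiu}. To our knowledge, no classification of the irreducible representations was available for the general constructions.

In this paper we treat all these constructions at once, with no hypothesis on the quantum groups or on the action. The irreducible representations are indexed by pairs $(x,V)$, where $x$ is a word depending on the action and $V$ is a representation depending on the base, and we have:
$$r_{x,V}\otimes r_{y,V'}=\sum_m r_{x\circ_my,\,V\circ_mV'}$$

The precise statement is Theorem 5.2. Its proof uses no partitions. We write a matrix algebra over the free wreath product as an amalgamated free product, following an idea of Fima and Troupel \cite{ft1}, \cite{ft2}, and we show that the resulting normal form is a Peter-Weyl decomposition. The description by alternating words of bimodules is the one suggested by \cite{twa}, \cite{val}.

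One motivation in \cite{bve} for computing fusion rules was Conjecture 10.4 there, which predicts that the reduced algebra of a free quantum group has the Dixmier property. For $H_n^{s+}$ this is known when $n\geq8$, by work of Brannan \cite{bra}, Lemeux \cite{lem} and Wahl \cite{wah}. We settle the remaining cases: for $n\geq2$, the property holds if and only if
$$n\geq5,\qquad\mbox{or}\qquad n\geq3\ \mbox{ and }\ s\geq2.$$

The proof at $s=1$ applies to all six quantum automorphism groups left open in \cite{bra}, among which are $S_5^+,S_6^+,S_7^+$.

Sections 1-3 contain the construction and its normal form. The fusion rules are obtained in 4-5 and made explicit in 6. The Dixmier property is the subject of 7-8, and section 9 contains some final comments.

\section{Free wreath products}

By a Hopf algebra we mean a Hopf $*$-algebra spanned by the coefficients of its finite dimensional unitary corepresentations \cite{wor}. Its Haar functional is denoted $h$. Comodules are right comodules, finite dimensional unless otherwise stated, and are identified with corepresentations. We use Sweedler's notation.

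We fix the following data.
\begin{enumerate}
\item A Hopf algebra $K$, with a coaction $\beta:B\to B\otimes K$ on a finite dimensional $C^*$-algebra. Let $e_c$ be the minimal projections of the algebra of invariant central elements of $B$, and let $B_c=e_cB$. The indices $c$ are called colors. For $B=\mathbb C^n$ they are the orbits.

\item A Hopf algebra $L$, and for each color a Hopf algebra $A_c\supset L$.
\end{enumerate}

\begin{definition}
The free wreath product $W$ is the universal unital $*$-algebra with unital $*$-morphisms $K\otimes L\to W$ and $\rho_c:A_c\to B_c\otimes W$ such that
$$[\rho_c(a),\beta(b)]=0,\qquad\rho_c(l)=e_c\otimes l$$
for all $a\in A_c$, $b\in B$, $l\in L$.
\end{definition}

We write $\rho$ for any of the maps $\rho_c$. The counits of $A_c$ and $L$ give a retraction $W\to K$, so we have $K\subset W$.

When the $A_c$ are all equal this is the construction of \cite{ft2}. Our convention that $L$ commutes with $K$ is automatic for faithful actions. For $B=\mathbb C^n$ and $L=\mathbb C$ we get the construction of \cite{dob}, and, with equal $A_c$, that of \cite{bic}. In particular the algebra $A_h^s(n)$ of $H_n^{s+}$ is obtained by taking $K=A_s(n)$, the algebra of $S_n^+$, and $A_c=\mathbb C[\mathbb Z_s]$, with $\mathbb Z_\infty=\mathbb Z$. See \cite{bve}, \cite{lem}.

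\begin{proposition}
$W$ is a Hopf algebra, $K\otimes L\to W$ is a Hopf morphism, and for any $A_c$-comodule $V$ the formula
$$\delta(v\otimes b)=v_{(0)}\otimes\rho(v_{(1)})\beta(b)$$
makes $V\otimes B_c$ into a $W$-comodule.
\end{proposition}

\begin{proof}
Consider the map $A_c\to B_c\otimes W\otimes W$ given by:
$$\rho'(a)=(\rho(a_{(1)})\otimes1)\,(\beta\otimes id)\rho(a_{(2)})$$

Since $\rho(A_c)\otimes1$ commutes with $(\beta\otimes id)(B\otimes W)$, this is a unital $*$-morphism. It commutes with $(\beta\otimes id)\beta(B)$, and equals $e_c\otimes\Delta$ on $L$. Hence there is a morphism $\Delta:W\to W\otimes W$ extending the comultiplication of $K\otimes L$, with $(id\otimes\Delta)\rho=\rho'$. Similarly, there is a character $\varepsilon$ with $(id\otimes\varepsilon)\rho(a)=\varepsilon(a)e_c$. We have $(id\otimes\varepsilon)\delta=id$, and:
$$(\delta\otimes id)\delta(v\otimes b)=v_{(0)}\otimes\rho'(v_{(1)})(\beta\otimes id)\beta(b)=(id\otimes\Delta)\delta(v\otimes b)$$

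Averaging a faithful state on $B$ gives a faithful invariant state $\psi$, and $\beta$ is unitary on $L^2(B,\psi)$. If $V$ is given by a unitary matrix $v$, the matrix of $\delta$ is the product of $(id\otimes\rho)(v)$, with $B_c$ acting by left multiplication, and of the matrix of $\beta$. So it is unitary.

The coefficients of these matrices, together with $K\otimes L$, generate $W$ as an algebra. Thus $W$ is a $*$-bialgebra spanned by coefficients of unitary corepresentations $w$, hence a Hopf algebra, with antipode $S(w_{ij})=w_{ji}^*$.
\end{proof}

The algebra $W$ does not change if we replace $B$ by $\mathbb C\oplus B$ and attach $L$ to the new summand. From now on we therefore assume that there is a color $0$, with $B_0=\mathbb C$ and $A_0=L$.

\section{Equivariant bimodules}

In this section $F$ is one of the Hopf algebras $K,W$.

\begin{definition}
An $F$-bimodule is a finite dimensional $B$-bimodule $X$, with an $F$-comodule structure satisfying $\delta(b\xi b')=\beta(b)\delta(\xi)\beta(b')$. The product of two $F$-bimodules is $XY=X\otimes_BY$.
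\end{definition}

We say that $X$ has colors $(c,c')$ if $X=e_cXe_{c'}$. Every simple $F$-bimodule has a pair of colors, and the $F$-bimodules of colors $(0,0)$ are just the corepresentations of $F$. The bimodules $B_c$ are called units. The multiplicity of a simple object $T$ in $X$ is denoted $\#(T\in X)$.

\begin{proposition}
The $F$-bimodules have the following properties.
\begin{enumerate}
\item They are semisimple, and the units are simple.

\item Each simple $X$, of colors $(c,c')$, has a simple conjugate $\bar X$, of colors $(c',c)$, with $\#(B_c\in XY)=\delta_{Y,\bar X}$ for $Y$ simple. Conjugation is involutive.

\item A product of simple bimodules with matching colors is nonzero.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m$ be the multiplication of $L^2(B,\psi)$. Then $m^*(mm^*)^{-1}$ is a section of $m$ as a map of bimodules and of comodules, so $B$ is a separable Frobenius algebra in the category of $F$-comodules. Semisimplicity and duality for the bimodules over such an algebra are standard, see \cite{mue}, \cite{nya}. An endomorphism of $B_c$ is the multiplication by an invariant central element, so is scalar. Finally, $B_c\subset X\bar X$ shows that $X$ is a faithful left $B_c$-module, which gives (3).
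\end{proof}

We embed $B$ in the matrix algebra $M$ of the direct sum of its simple modules, each taken once. The commutant of $B$ in $M$ is then its center $Z=\bigoplus_c Z_c$, and $M$ contains each simple $B$-bimodule exactly once.

Let $X^\sharp$ be the space of $B$-bimodule maps $X\to M$. This is a $Z$-bimodule, nonzero if $X$ is. Multiplication in $M$ gives an isomorphism
\begin{equation}\label{sharp}
X^\sharp\otimes_ZY^\sharp\simeq(XY)^\sharp
\end{equation}
as one checks on the simple $B$-bimodules, which are the rectangular blocks of $M$. We define the coefficient map of $X$ by:
$$\gamma_X:X^\sharp\otimes X\to M\otimes F,\qquad\gamma_X(f\otimes\xi)=(f\otimes id)\delta(\xi)$$

\begin{lemma}
A family $(X_i)$ of nonzero $F$-bimodules is a complete system of pairwise non-isomorphic simple ones if and only if the map
$$\bigoplus_i\gamma_{X_i}:\bigoplus_iX_i^\sharp\otimes X_i\to M\otimes F$$
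is bijective.
\end{lemma}

\begin{proof}
With $B$ acting through $\beta$ and with the coaction $id\otimes\Delta$, the space $M\otimes F$ is a union of $F$-bimodules. The morphisms $T:X\to M\otimes F$ are exactly the maps $\gamma_X(f\otimes\cdot)$, with $f=(id\otimes\varepsilon)T$. So for a complete system of simple bimodules, the map in the statement is the isotypic decomposition.

Conversely, assume that the map is bijective. If $X_i=Y\oplus Y'$ then $Y^\sharp\otimes Y'$ lies in its kernel, so $X_i$ is simple. Isomorphic bimodules have the same coefficients, so the $X_i$ are distinct. Finally, any simple bimodule embeds in $M\otimes F$, so it is one of the $X_i$.
\end{proof}

We apply this first to $K$. Let $R=M\otimes K$, and for $X$ simple let $R_X\simeq X^\sharp\otimes X$ be the image of $\gamma_X$, so that $R=\bigoplus R_X$. We have $B_c^\sharp=Z_c$, so the component $D_c=R_{B_c}$ is the algebra $Z_c\beta(B_c)\simeq Z_c\otimes B_c$. We set $D=\bigoplus D_c$.

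Each $R_X$ is a $D$-bimodule, with $Z$ acting on $X^\sharp$ and $B$ acting on $X$. By (\ref{sharp}), for simple bimodules with matching colors we get:
\begin{equation}\label{coef}
R_{X_0}\otimes_D\ldots\otimes_DR_{X_k}\simeq(X_0\ldots X_k)^\sharp\otimes(X_0\ldots X_k)
\end{equation}

\section{Algebraic structure}

We use the normal form for amalgamated free products of algebras \cite{coh}: if $P_i=P_0\oplus P_i^\circ$ as $P_0$-bimodules, for $i=1,2$, then
\begin{equation}\label{cohn}
P_1*_{P_0}P_2=P_1\oplus\bigoplus_{k\geq1}P_1\otimes P_2^\circ\otimes P_1^\circ\otimes\ldots\otimes P_1^\circ\otimes P_2^\circ\otimes P_1
\end{equation}
where the tensor products are over $P_0$, and there are $k$ factors $P_2^\circ$.

Let $A_c^\circ$ be the span of the coefficients of the irreducible corepresentations of $A_c$ which do not come from $L$. We have $A_c=L\oplus A_c^\circ$ as coalgebras and, by Frobenius reciprocity, as $L$-bimodules. For a sequence of colors $\mathbf c=(c_1,\ldots,c_k)$ we set
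$$A_{\mathbf c}=A_{c_1}^\circ\otimes_L\ldots\otimes_LA_{c_k}^\circ$$
with $A_\emptyset=L$. By the normal form, this is a subcoalgebra of the free product $A_{c_1}*_L\ldots*_LA_{c_k}$ of $k$ separate copies, which is a Hopf algebra \cite{wan}. In particular it is cosemisimple.

\begin{definition}
We use the following two kinds of labels.
\begin{enumerate}
\item $I(\mathbf c)$ is the set of classes of simple $A_{\mathbf c}$-comodules.

\item A path of length $k\geq0$ is a sequence $x=(X_0,\ldots,X_k)$ of classes of simple $K$-bimodules, with $X_i$ of colors $(c_i,c_{i+1})$, such that none of $X_1,\ldots,X_{k-1}$ is a unit. We set $\mathbf c(x)=(c_1,\ldots,c_k)$. The path is a loop if $c_0=c_{k+1}=0$.
\end{enumerate}
\end{definition}

For $k\geq1$, the elements of $I(\mathbf c)$ are the irreducible components of the products $V_1\otimes\ldots\otimes V_k$, with $V_i$ an $A_{c_i}^\circ$-comodule. Note that $I(\mathbf c)$ is empty if $\mathbf c$ contains the color $0$.

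The next result is a one-step version of the block decomposition in \cite{ft2}.

\begin{theorem}
We have an isomorphism of $*$-algebras:
$$M\otimes W\simeq(R\otimes L)*_{D\otimes L}\Big(\bigoplus_cD_c\otimes A_c\Big)$$
Consequently the following map, where $x$ runs over all paths, is bijective:
$$\bigoplus_x(R_{X_0}\otimes_D\ldots\otimes_DR_{X_k})\otimes A_{\mathbf c(x)}\to M\otimes W$$
$$(t_0\otimes\ldots\otimes t_k)\otimes(a_1\otimes\ldots\otimes a_k)\mapsto t_0\rho(a_1)t_1\ldots\rho(a_k)t_k$$
For $k=0$ the map is $t_0\otimes l\mapsto t_0(1\otimes l)$.
\end{theorem}

\begin{proof}
Let $P$ be the amalgamated free product in the statement.

{\bf Step 1.} The elements $\rho(a)$ lie in $B\otimes W$, so they commute with $Z\otimes1$. They also commute with $\beta(B)$, hence with $D$. Thus $d\otimes a\mapsto d\rho(a)$ is a morphism on $\bigoplus D_c\otimes A_c$. It agrees on $D\otimes L$ with the canonical map $R\otimes L\to M\otimes W$, and we get a morphism $P\to M\otimes W$.

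{\bf Step 2.} Since $P$ contains the matrix algebra $M$ unitally, we have $P=M\otimes P'$, where $P'$ is the commutant of $M$. The algebra $K\otimes L$ maps into $P'$. For $a\in A_c$, the element $1_{D_c}\otimes a$ commutes with $Z$ and is supported by $e_c$, so it belongs to $B_c\otimes P'$. It commutes with $\beta(B)$, and equals $e_c\otimes a$ when $a\in L$. Definition 1.1 now gives a morphism $W\to P'$, hence a morphism $M\otimes W\to P$. The two morphisms are inverse to each other on generators.

{\bf Step 3.} We apply (\ref{cohn}) with $P_0=D\otimes L$ and
$$P_1^\circ=\bigoplus_{X\ {\rm not\ a\ unit}}R_X\otimes L,\qquad P_2^\circ=\bigoplus_cD_c\otimes A_c^\circ.$$

A tensor product over $D\otimes L$ is computed over $D$ on the first legs and over $L$ on the second legs, and it vanishes unless the colors match. This gives the second assertion.
\end{proof}

\section{Irreducible corepresentations}

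Let $x=(X_0,\ldots,X_k)$ be a sequence of $K$-bimodules with matching colors. For the moment these need not be simple, and units are allowed anywhere. Let $V$ be an $A_{\mathbf c(x)}$-comodule, with coaction $v\mapsto\sum v_{(0)}\otimes(a_1\otimes\ldots\otimes a_k)$.

\begin{definition}
We let $[x,V]$ be the $B$-bimodule $V\otimes(X_0\ldots X_k)$, with:
\begin{equation}\label{word}
\delta(v\otimes\xi_0\ldots\xi_k)=\sum v_{(0)}\otimes\delta(\xi_0)\rho(a_1)\delta(\xi_1)\ldots\rho(a_k)\delta(\xi_k)
\end{equation}
For $k=0$ we set $\delta(v\otimes\xi_0)=v_{(0)}\otimes\delta(\xi_0)(1\otimes v_{(1)})$.
\end{definition}

The product in (\ref{word}) uses the bimodule structures on the first legs and the multiplication of $W$ on the second legs. It is balanced over $B$ because $\rho(a)$ commutes with $\beta(B)$, and balanced over $L$ because $L$ commutes with $K$.

For the first of these reasons, the comodules $V\otimes B_c$ of Proposition 1.2 are $W$-bimodules. When $V=V_1\otimes\ldots\otimes V_k$ we have:
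$$[x,V]=X_0(V_1\otimes B_{c_1})X_1\ldots(V_k\otimes B_{c_k})X_k$$

Any $V$ is a direct sum of summands of such products, so $[x,V]$ is always a $W$-bimodule. It is additive in $V$ and in each $X_i$.

\begin{theorem}
The bimodules $[x,V]$, with $x$ a path and $V\in I(\mathbf c(x))$, form a complete system of pairwise non-isomorphic simple $W$-bimodules.
\end{theorem}

\begin{proof}
They are nonzero by Proposition 2.2, and $[x,V]^\sharp=V^*\otimes(X_0\ldots X_k)^\sharp$. Let $\varphi\in V^*$ and $f_i\in X_i^\sharp$. By (\ref{word}), the coefficient map of $[x,V]$ sends the element $(\varphi\otimes f_0\ldots f_k)\otimes(v\otimes\xi_0\ldots\xi_k)$ to:
$$\sum\varphi(v_{(0)})\,\gamma_{X_0}(f_0\otimes\xi_0)\,\rho(a_1)\ldots\rho(a_k)\,\gamma_{X_k}(f_k\otimes\xi_k)$$

Now use (\ref{coef}) and the decomposition $A_{\mathbf c}=\bigoplus_{V\in I(\mathbf c)}V^*\otimes V$. Under these identifications, the direct sum of all the coefficient maps is exactly the bijection in Theorem 3.2. Lemma 2.3 gives the result.
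\end{proof}

When $x$ is a loop, $[x,V]$ is a corepresentation of $W$, which we denote $r_{x,V}$. We extend this notation additively to formal sums of loops.

\section{The main result}

Let $x=(X_0,\ldots,X_k)$ and $y=(Y_0,\ldots,Y_l)$ be loops, with $\mathbf c(x)=(c_1,\ldots,c_k)$ and $\mathbf c(y)=(c'_1,\ldots,c'_l)$. Let $V,V'$ be comodules over the corresponding coalgebras.

Let $p\leq\min(k,l)$ be maximal such that $Y_j=\bar X_{k-j}$ for all $0\leq j<p$. For these values of $j$ we have $c_{k-j}=c'_{j+1}$.

\begin{definition}
For $0\leq m\leq2p$ we define the following contractions.
\begin{enumerate}
\item The contractions of the loops are
\begin{align*}
x\circ_{2j}y&=\sum_T\#(T\in X_{k-j}Y_j)\,(X_0,\ldots,X_{k-j-1},T,Y_{j+1},\ldots,Y_l)\\
x\circ_{2j+1}y&=(X_0,\ldots,X_{k-j-1},Y_{j+1},\ldots,Y_l)
\end{align*}
where $T$ runs over the simple bimodules, units being excluded if $j<\min(k,l)$.

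\item We set $V\circ_0V'=V\otimes V'$, a comodule over $A_{\mathbf c(x)}\otimes_LA_{\mathbf c(y)}$. Assume that $j<p$, and that $V\circ_{2j}V'$ is defined, as a comodule over $A_{(c_1,\ldots,c_{k-j},c'_{j+1},\ldots,c'_l)}$. With $c=c_{k-j}=c'_{j+1}$, we apply to the two middle factors the multiplication $A_c^\circ\otimes_LA_c^\circ\to A_c^\circ\oplus L$, which is a coalgebra map. This splits the underlying space as
$$V\circ_{2j}V'=(V\circ_{2j+1}V')\oplus(V\circ_{2j+2}V')$$
where the first summand corresponds to $A_c^\circ$, and the second one to $L$.
\end{enumerate}
\end{definition}

The loops occurring in $x\circ_my$ have length $k+l-m$ and a common sequence of colors, and $V\circ_mV'$ is a comodule over the coalgebra of this sequence.

We set $\bar x=(\bar X_k,\ldots,\bar X_0)$. We let $\bar V$ be the conjugate of $V$ as a corepresentation of $A_{c_1}*_L\ldots*_LA_{c_k}$, or of $L$ if $k=0$. It is a comodule over $A_{\mathbf c(\bar x)}$.

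\begin{theorem}
The irreducible corepresentations of $W$ are the $r_{x,V}$, with $x$ a loop and $V\in I(\mathbf c(x))$. They are pairwise inequivalent, the conjugate of $r_{x,V}$ is $r_{\bar x,\bar V}$, and the fusion rules are:
$$r_{x,V}\otimes r_{y,V'}=\sum_{m=0}^{2p}r_{x\circ_my,\,V\circ_mV'}$$
Thus the multiplicity of $r_{z,U}$, with $z$ of length $k+l-m$, is the product
$$\#(z\in x\circ_my)\cdot\#(U\in V\circ_mV').$$
\end{theorem}

\begin{proof}
The classification is Theorem 4.2, for the colors $(0,0)$. To get the fusion rules, consider for $0\leq j\leq p$ the corepresentation:
$$\Pi_j=\big[(X_0,\ldots,X_{k-j-1},X_{k-j}Y_j,Y_{j+1},\ldots,Y_l),\,V\circ_{2j}V'\big]$$

{\bf Step 1.} Multiplying two formulae of type (\ref{word}) shows that $r_{x,V}\otimes r_{y,V'}=\Pi_0$. If $k$ or $l$ is zero, we use here the fact that $L$ commutes with $K$.

{\bf Step 2.} We decompose the entry $X_{k-j}Y_j$ of $\Pi_j$ into simple bimodules. The summands allowed in Definition 5.1 contribute $r_{x\circ_{2j}y,V\circ_{2j}V'}$. By Proposition 2.2, an excluded summand occurs exactly when $j<\min(k,l)$ and $Y_j=\bar X_{k-j}$, that is, when $j<p$. It is then a single copy of $B_c$, with $c=c_{k-j}$.

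{\bf Step 3.} We compute the contribution of this copy of $B_c$. It can be removed from the product of bimodules, and in (\ref{word}) we get:
$$\rho(a)\delta(e_c)\rho(a')=\rho(aa')$$

So the coaction factors through the multiplication used in Definition 5.1, and splits into two parts. The part with $aa'\in A_c^\circ$ is $r_{x\circ_{2j+1}y,V\circ_{2j+1}V'}$. In the other part, $\rho$ is applied to an element of $L$. Such an element commutes with $K$, so it can be moved past the neighboring $\delta$, and absorbed by the next $\rho$ if there is one. The entries $X_{k-j-1}$ and $Y_{j+1}$ then become adjacent, and this part is $\Pi_{j+1}$. We have proved that
$$\Pi_j=r_{x\circ_{2j}y,V\circ_{2j}V'}+r_{x\circ_{2j+1}y,V\circ_{2j+1}V'}+\Pi_{j+1}$$
for $j<p$, and that $\Pi_p=r_{x\circ_{2p}y,V\circ_{2p}V'}$. Summing gives the fusion rules.

{\bf Step 4.} Take $y=\bar x$ and $V'=\bar V$, so that $p=k$. The loop $(B_0)$ occurs in $x\circ_{2k}\bar x$. In the amalgamated free product, $V\otimes\bar V$ is the sum of $V\circ_{2k}\bar V$ and of the odd contractions. The coefficients of the latter are reduced words of positive length, so the invariant vector lies in $V\circ_{2k}\bar V$. Hence $r_{x,V}\otimes r_{\bar x,\bar V}$ contains the trivial corepresentation $r_{(B_0),1}$, which identifies the conjugate.
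\end{proof}

\section{Explicit formulations}

Without amalgamation, the algebras $A_c$ enter only through their fusion rules.

\begin{corollary}
If $L=\mathbb C$, the irreducible corepresentations of $W$ are the words
$$X_0v_1X_1\ldots v_kX_k$$
where $(X_0,\ldots,X_k)$ is a loop and $v_i$ is a nontrivial irreducible corepresentation of $A_{c_i}$. Their tensor products are computed recursively by:
\begin{align*}
wX\otimes Yw'&=\sum_{T\ {\rm not\ a\ unit}}\#(T\in XY)\,wTw'+\delta_{Y,\bar X}\,w\otimes w'\\
wv\otimes v'w'&=\sum_{t\neq1}\#(t\in v\otimes v')\,wtw'+\delta_{v',\bar v}\,w\otimes w'
\end{align*}
If $w$ or $w'$ is empty in the first formula, units are allowed and the last term is omitted.
\end{corollary}

\begin{proof}
Here $A_{\mathbf c}$ is an ordinary tensor product of coalgebras, so $I(\mathbf c)$ consists of the sequences $(v_1,\ldots,v_k)$. The splitting in Definition 5.1 separates the nontrivial and trivial parts of $v\otimes v'$, and Theorem 5.2 gives the formulae.
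\end{proof}

Next we compute the dimensions, for quantum permutation groups.

\begin{proposition}
Assume that $B$ is commutative and that the coefficients of $\beta$ generate $K$. For $X$ of colors $(c,c')$ let $d(X)=\dim X/\sqrt{\dim B_c\dim B_{c'}}$. Then $d$ is multiplicative on products with matching colors, and:
$$\dim r_{x,V}=\dim V\cdot d(X_0)\ldots d(X_k)$$
\end{proposition}

\begin{proof}
Let $p_i$ be the minimal projections of $B$, and write $\beta(p_j)=\sum_ip_i\otimes u_{ij}$. The matrix of the coaction of $X$ is invertible, and conjugates $p_j\otimes1$ to $\sum_ip_i\otimes u_{ij}$ in $End(X)\otimes K$. Since $u$ is a magic unitary generating $K$, the functional $Tr\otimes h$ is a trace, so:
$$\dim p_jX=\sum_ih(u_{ij})\dim p_iX$$

The right side is the average over the orbit of $j$. Thus $X$ is a free left $B_c$-module, and $\dim(YX)=\dim Y\dim X/\dim B_c$ for $Y$ of right color $c$. Both assertions follow.
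\end{proof}

We can now describe the quantum reflection groups for all $n$. Let $\ell=1,2,4$ for $n=1,2,3$ respectively, and $\ell=\infty$ for $n\geq4$. Define numbers $d_i$ by $d_0=1$, $d_1=\sqrt n$ and $d_{i+1}+d_{i-1}=\sqrt n\,d_i$.

\begin{corollary}
For all $n\geq1$ and $1\leq s\leq\infty$, the irreducible corepresentations of $A_h^s(n)$ are the words
$$a^{i_0}z^{j_1}a^{i_1}\ldots z^{j_k}a^{i_k}$$
with $j_t\in\mathbb Z_s-\{0\}$ and $0\leq i_t\leq\ell$, where $i_0$ is even if $k=0$, while for $k\geq1$ the exponents $i_0,i_k$ are odd and the other $i_t$ are even and nonzero. The dimension is $d_{i_0}\ldots d_{i_k}$. The fusion rules are those of Corollary 6.1, with units $a^0,z^0$, with $\bar a^i=a^i$ and $\bar z^j=z^{-j}$, and with:
$$z^j\otimes z^{j'}=z^{j+j'},\qquad a^i\otimes a^{i'}=a^{|i-i'|}+a^{|i-i'|+2}+\ldots+a^{\min(i+i',\,2\ell-i-i')}$$
\end{corollary}

\begin{proof}
Here $K=A_s(n)$ and $B=\mathbb C\oplus\mathbb C^n$. Let $a$ be $\mathbb C^n$, viewed as a bimodule of colors $(0,1)$, so that $a\bar a$ is the fundamental corepresentation $u$. Any $X$ is a quotient of $B\otimes X\otimes B$, so any simple bimodule occurs in an alternating product of $a$ and $\bar a$.

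By Frobenius reciprocity, the morphism spaces between these products are the spaces $Hom(1,u^{\otimes m})$. For every $n$ these are spanned by the noncrossing partitions \cite[Theorem 5.5]{bve}, or equivalently by the Temperley-Lieb diagrams with loop value $\sqrt n$. We have $\sqrt n=2\cos(\pi/(\ell+2))$ for $n\leq3$. So the simple bimodules of a given left color are given by the Jones-Wenzl projections, are labeled $a^0,\ldots,a^\ell$, and multiply as stated \cite{ghj}. The two colors of $a^i$ differ exactly when $i$ is odd, which gives the parity conditions. Finally $d(a)=\sqrt n$, hence $d(a^i)=d_i$.
\end{proof}

For $n\geq4$ this gives back Theorems 8.2 and 9.3 of \cite{bve}, and identifies the auxiliary letter $a$ used there as a bimodule. The case $n=2$ goes back to \cite{bic}.

The labels in Theorem 5.2 are explicit in other basic situations too.
\begin{enumerate}
\item Let $K$ be the algebra of a subgroup $H\subset S_n$. The $K$-bimodules are the $H$-equivariant vector bundles on $\{0,\ldots,n\}^2$, with $(XY)_{ik}=\bigoplus_jX_{ij}\otimes Y_{jk}$. A simple one is given by an orbit of pairs, together with an irreducible representation of the stabilizer of a pair.

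\item Let $A_c=\mathbb C[\Gamma]$ and $L=\mathbb C[\Lambda]$. For $k\geq1$, $I(\mathbf c)$ is the quotient of $(\Gamma-\Lambda)^k$ by the relations $(\ldots g\lambda,g'\ldots)\sim(\ldots g,\lambda g'\ldots)$, $\lambda\in\Lambda$. A contraction multiplies the two middle letters, and is odd or even according to whether the product lies outside $\Lambda$ or in $\Lambda$.

\item Let $A_c$ and $L$ be the algebras of a compact group $G$ and of a quotient $G/N$. For $k\geq1$, $I(\mathbf c)$ consists of the irreducible representations of the fiber product $G\times_{G/N}\ldots\times_{G/N}G$ which are nontrivial on each of the $k$ copies of $N$. A contraction restricts to the subgroup where the two middle coordinates agree, and separates the vectors fixed by the middle copy of $N$ from their complement.
\end{enumerate}

\section{Powers averaging}

The reduced algebra $F_{red}$ of a Hopf algebra $F$ is its norm closure in the GNS representation of $h$. As in \cite{bve}, a unital $C^*$-algebra has the Dixmier property if the closed convex hull of each unitary orbit contains a scalar. When there is a faithful trace, this is equivalent to being simple with a unique trace \cite{hzs}.

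In this section $K$ is generated by an $n\times n$ magic unitary $u$, acting on $\mathbb C^n$. We take $L=\mathbb C$, and $A_c=\mathbb C[\Gamma]$ for $c\neq0$, where $\Gamma\neq\{1\}$ is a discrete group. Then $W$ is generated by $K$ and by $n$ copies $\nu_i(\Gamma)$ of $\Gamma$, with $\nu_i(\Gamma)$ commuting with the commutative algebra:
$$K_i={\rm span}(u_{i1},\ldots,u_{in})$$

The unitary corepresentations $(\nu_i(g)u_{ij})$ have unitary conjugates, so $h$ is a trace. Let $E_i:K\to K_i$ be the trace-preserving conditional expectation.

\begin{theorem}
For $n\geq3$, the algebra $W_{red}$ has the Dixmier property if and only if $K_1\cap\ldots\cap K_n=\mathbb C$.
\end{theorem}

\begin{proof}
The elements of the intersection are central, so the condition is necessary. For the converse we use the method of Powers \cite{pow}. See \cite{iva} for its use in amalgamated free products, and \cite{fqi} for a result on free wreath products with diffuse base.

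{\bf Step 1.} A word of length $k\geq0$ is a product
$$x_0\nu_{i_1}(g_1)x_1\ldots\nu_{i_k}(g_k)x_k$$
with $x_t\in K$, $g_t\neq1$, and $E_{i_t}(x_t)=0$ whenever $i_t=i_{t+1}$. Let $W_k$ be the span of the words of length at most $k$. By induction, it contains all the products having at most $k$ factors $\nu_i(g)$.

The trace $h$ vanishes on the words of positive length, as in \cite{ft1}. Indeed, $D$ consists of the diagonal matrices with $i$-th entry in $K_i$, where $K_0=\mathbb C$. Its orthogonal complement is an equivariant sub-bimodule of $R$, so it is the sum of the $R_X$ with $X$ not a unit. Our word is the $(0,0)$ entry of
$$(e_{0i_1}\otimes x_0)\rho(g_1)(e_{i_1i_2}\otimes x_1)\ldots\rho(g_k)(e_{i_k0}\otimes x_k)$$
with $\rho(g)=\sum_ie_{ii}\otimes\nu_i(g)$, and the inner factors are orthogonal to $D$. By the proof of Theorem 4.2, it is a sum of coefficients of corepresentations $r_{x,V}$ with $x$ of length $k$. These are nontrivial.

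{\bf Step 2.} Call a word $j$-open on the left if $k\geq1$, $i_1=j$ and $x_0\in K_j$. Call it $j$-closed on the left if $k=0$, or $i_1\neq j$, or $E_j(x_0)=0$. We use the same terms on the right. Each word is a sum of words of the same length which are $j$-open or $j$-closed at each end. Also, a word which is $j$-open on the right, multiplied by a word which is $j$-closed on the left, is again a word.

Let $P_j$ be the projection of $L^2(W)$ onto the closed span of the words which are $j$-open on the left. By Step 1, the words which are $j$-closed on the left span a dense subspace of its kernel. In particular $P_iP_j=0$ for $i\neq j$. Let $Y_j$ be the span of the words which are $j$-open at both ends. Its elements map $\ker P_j$ into the range of $P_j$.

Fix $g\neq1$, and set $w_j=\nu_j(g)\in Y_j$ and $v=w_2w_3$. The positive powers of $v$ map the range of $P_1$ into that of $P_2$, so the projections $v^tP_1v^{-t}$ are pairwise orthogonal. For $y\in Y_1$ we have $y=P_1y+(1-P_1)yP_1$, and therefore:
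\begin{equation}\label{powers}
\Big\|\frac1m\sum_{t=1}^mv^tyv^{-t}\Big\|\leq\frac{2\|y\|}{\sqrt m}
\end{equation}

{\bf Step 3.} Let $\theta_j(x)=w_jxw_j^*$. We have $\theta_j(Y_i)\subset Y_j$ for $i\neq j$, and:
\begin{equation}\label{expect}
\theta_j(x)\in E_j(x)+Y_j\qquad(x\in K)
\end{equation}

For a word $x$ of length $k\geq1$ there are the following cases.
\begin{enumerate}
\item If $x$ is $j$-closed at both ends, then $\theta_j(x)\in Y_j$.

\item If $x$ is $j$-open at both ends, then $\theta_j(x)$ lies in $Y_j$ or in $W_{k-1}$.

\item If $x$ is $j$-open on the left and $j$-closed on the right, then $\theta_j(x)\in Y_j$ unless $gg_1=1$. In that case the first letter cancels, and $\theta_j(x)$ is a word of length $k$ ending with $w_j^*$.

\item The remaining case is the adjoint of (3).
\end{enumerate}

In particular we have $\theta_j(W_k)\subset Y_j+W_k$ for all $k\geq0$.

{\bf Step 4.} Fix $k\geq1$, and choose $j_1,\ldots,j_{k+1}$ with $j_{t+1}\neq j_t$ and $j_{k+1}\neq j_1$. Since $n\geq3$, this is possible for any given $j_1$. For $1\leq t\leq k$ let $U_t$ be the span of the words of length $k$ ending with $w_{j_1}^*\ldots w_{j_t}^*$, and let $U_{k+1}=0$. Step 3 gives:
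$$\theta_{j_1}(W_k)\subset Y_{j_1}+W_{k-1}+U_1+U_1^*,\qquad\theta_{j_{t+1}}(U_t)\subset Y_{j_{t+1}}+U_{t+1}$$

For the second inclusion, the words in $U_t$ are $j_{t+1}$-closed on the right, so only (1) and (3) occur. When $t=k$ their first index is $j_1\neq j_{k+1}$, so only (1) occurs. Taking adjoints gives the same inclusions for $U_t^*$. We conclude that:
$$\theta_{j_{k+1}}\ldots\theta_{j_1}(W_k)\subset Y_{j_{k+1}}+W_{k-1}$$

We repeat this with decreasing $k$, starting each new sequence with an index different from the last one used. Thus any $x\in W$ is unitarily conjugate to an element $y+x'$, with $y\in Y_j$ for some $j$, and $x'\in K$.

{\bf Step 5.} Assume $h(x)=0$, so that $h(x')=0$. We now apply $\theta_{j+1},\theta_{j+2},\ldots$, with indices modulo $n$, stopping after many rounds at $\theta_1$. By (\ref{expect}) we obtain an element of $Y_1+E_1E_n\ldots E_{j+1}(x')$.

On the finite dimensional space $\sum K_i$, the cyclic products of the orthogonal projections $E_i$ converge to the projection onto $\bigcap K_i=\mathbb C$. So the error term tends to $0$ in norm, and $x$ has unitary conjugates arbitrarily close to $Y_1$. By (\ref{powers}), the closed convex hull of its unitary orbit contains $0$. The result follows by density.
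\end{proof}

\section{Quantum automorphism groups}

It remains to treat $s=1$. More generally, let $K$ be the Hopf algebra of the quantum automorphism group of a $C^*$-algebra of dimension $n\geq5$, with its canonical trace. For $\mathbb C^n$ this is $A_s(n)$. Let $u$ be the fundamental corepresentation and $\chi$ its character. The Haar functional is a trace, and we use three known results.
\begin{enumerate}
\item[(a)] The irreducible corepresentations $r_k$, $k\geq0$, have the fusion rules of $SO_3$, and $u=1+r_1$ \cite{ban}. In particular $\chi=\chi^*$, and $\chi$ has norm $4$ in $K_{red}$. The category of corepresentations is unitarily monoidally equivalent to that of $SO_q(3)$, where $q+q^{-1}=\sqrt n$ and $0<q<1$ \cite{dvv}.

\item[(b)] Rapid decay \cite{bra}: there is a polynomial $Q$ such that $\|x\|\leq Q(k)\|x\|_2$ for $x$ in the span of the coefficients of $r_0,\ldots,r_k$.

\item[(c)] The Akemann-Ostrand property \cite{bra}, \cite[Theorem C]{iso}: sending $a\otimes b^{op}$ to the operator $\xi\mapsto a\xi b$ defines a $*$-morphism from $K_{red}\otimes_{min}K_{red}^{op}$ to the Calkin algebra of $L^2(K)$.
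\end{enumerate}

Consider the adjoint action $x\triangleleft a=S(a_{(1)})xa_{(2)}$. Since $h$ is a trace, the adjoint of $\triangleleft\,a$ on $L^2(K)$ is $\triangleleft\,a^*$.

\begin{lemma}
The center of the algebra $K$ is $\mathbb C$.
\end{lemma}

\begin{proof}
Let $z\neq0$ be central, and let $N=\{(id\otimes\varphi)\Delta(z)\,|\,\varphi\in K^*\}$. This is a finite dimensional unitary subcomodule of $K$, containing $z$.

{\bf Step 1.} We construct a unitary half-braiding on $N$. The adjoint action satisfies the Yetter-Drinfeld identity:
\begin{equation}\label{yd}
(x_{(1)}\triangleleft a_{(1)})\otimes x_{(2)}a_{(2)}=(1\otimes a_{(1)})\Delta(x\triangleleft a_{(2)})
\end{equation}

Since $z\triangleleft a=\varepsilon(a)z$, this gives $(z_{(1)}\triangleleft a)\otimes z_{(2)}=z_{(1)}\otimes a_{(1)}z_{(2)}S(a_{(2)})$. So $N$ is stable under the adjoint action. For a unitary comodule $V$ we define:
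$$\sigma_V:N\otimes V\to V\otimes N,\qquad\sigma_V(x\otimes v)=v_{(0)}\otimes(x\triangleleft v_{(1)})$$

By (\ref{yd}) this is an intertwiner. It is natural in $V$, it is the identity for the trivial comodule, and $\sigma_{V\otimes V'}=(1\otimes\sigma_{V'})(\sigma_V\otimes1)$. It is unitary because the adjoint action respects adjoints and the transpose of the matrix of $V$ is unitary.

{\bf Step 2.} By (a), we may transport $N$ and $\sigma$ to $SO_q(3)$. Let $V$ be its $3$-dimensional irreducible representation, with orthonormal weight basis $v_{-1},v_0,v_1$. The invariant vector of $V\otimes V$ is $t=\sum\lambda_jv_j\otimes v_{-j}$, where $|\lambda_j|$ is strictly monotone in $j$, because $q\neq1$. Write $\sigma_V(x\otimes v_j)=\sum_iv_i\otimes\pi_{ij}x$.

Naturality with respect to $t$ gives $(\sigma_V\otimes1)(x\otimes t)=(1\otimes\sigma_V^*)(t\otimes x)$, that is:
$$\lambda_j\pi_{ij}=\lambda_i\pi_{-i,-j}^*$$

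We now use a trace argument, familiar from the study of Kac quotients \cite{sol}. Let $m_{ij}=tr(\pi_{ij}^*\pi_{ij})$, with $tr$ the normalized trace of $End(N)$. This matrix is doubly stochastic by unitarity, and $|\lambda_j|^2m_{ij}=|\lambda_i|^2m_{-i,-j}$. Summing over $j$ gives:
$$\sum_jm_{ij}|\lambda_j|^2=|\lambda_i|^2$$

At $i=1$ the right side is an extreme value, so $m_{11}=1$. Thus $\sigma_V(x\otimes v_1)=v_1\otimes\pi x$, with $\pi=\pi_{11}$ unitary.

{\bf Step 3.} Let $e,\kappa$ be the raising and Cartan generators of $U_q(sl_2)$, with $\Delta(e)=e\otimes1+\kappa\otimes e$. We have $ev_1=0$ and $\kappa v_1=q^2v_1$. Applying $\sigma_V\Delta(e)=\Delta(e)\sigma_V$ to $x\otimes v_1$ gives $\pi e=q^2e\pi$ on $N$. Taking norms, we get $e=0$ on $N$, so $N$ is a multiple of the trivial representation. Back in $K$, this means that $\Delta(z)=z\otimes1$, so $z$ is a scalar.
\end{proof}

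The next proof uses the averaging map of \cite{vve}, \cite{bra}. In those papers its spectral gap comes from explicit estimates, which in \cite{bra} require $n\geq8$. We obtain the gap from (c) and Lemma 8.1 instead.

\begin{theorem}
For any $n\geq5$, the algebra $K_{red}$ is simple with a unique trace, and its weak closure is a full ${\rm II}_1$ factor.
\end{theorem}

\begin{proof}
Let $\mathcal M$ be the weak closure, with center $\mathcal Z$. Consider the map:
$$\Phi(x)=\frac1n\,x\triangleleft\chi=\frac1n\sum_{ij}u_{ij}^*xu_{ij}$$

It is unital, completely positive and trace-preserving, and it defines a self-adjoint contraction of $L^2(K)$. From $u=1+r_1$ we get $n\Phi=id+(n-1)\Phi'$, where $\Phi'$ is a contraction of the same kind. So $-1$ is not in the spectrum of $\Phi$.

{\bf Step 1.} We show that $\mathcal Z$ is finite dimensional. The antipode extends to a $*$-antiautomorphism of $K_{red}$ and of $\mathcal M$. By (c) and (a), the essential norm of $\Phi$ on $L^2(K)$ is therefore at most:
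$$\frac1n\big\|S(\chi_{(1)})\otimes\chi_{(2)}^{op}\big\|_{min}=\frac1n\|\Delta(\chi)\|_{min}=\frac4n<1$$

So the fixed space of $\Phi$ is finite dimensional, and $1$ is isolated in the spectrum. This fixed space is $L^2(\mathcal Z)$, because:
\begin{equation}\label{gap}
\sum_{ij}\|u_{ij}\xi-\xi u_{ij}\|_2^2=2n\langle\xi,(1-\Phi)\xi\rangle
\end{equation}

{\bf Step 2.} We show that $\mathcal Z\subset K$. The normal tracial functionals on $\mathcal M$ are the $\omega=h(z\,\cdot)$ with $z\in\mathcal Z$. They are stable under the convolution $(\omega\otimes\omega')\Delta$, and under the involution $\omega^*(x)=\overline{\omega(S(x)^*)}$. Hence their Fourier transforms
$$\hat\omega=\big((id\otimes\omega)(r_k)\big)_{k\geq0}$$
form a finite dimensional $*$-algebra of sequences of matrices. By the orthogonality relations we have:
$$\sum_k\dim(r_k)\,Tr(\hat\omega_k^*\hat\omega_k)=\|z\|_2^2<\infty$$

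So all these sequences tend to $0$ in norm. A finite dimensional $C^*$-algebra is spanned by its projections, and a sequence of projections tending to $0$ is eventually zero. Thus each $\hat\omega$ is finitely supported, which means that $z\in K$.

{\bf Step 3.} By Lemma 8.1 we get $\mathcal Z=\mathbb C$. Together with Step 1, this shows that the restriction of $\Phi$ to $1^\perp$ has norm $\lambda<1$. By (\ref{gap}), $\mathcal M$ is a full factor, and it is of type ${\rm II}_1$ since it is finite and infinite dimensional.

Let $x$ be in the span of the coefficients of $r_1,\ldots,r_k$. Then $\Phi^m(x)$ involves only $r_0,\ldots,r_{k+2m}$, so (b) gives:
$$\|\Phi^m(x)\|\leq Q(k+2m)\,\lambda^m\|x\|_2\to0$$

By density, $\Phi^m(x)\to h(x)1$ in norm for all $x\in K_{red}$. Now $\Phi$ preserves every closed ideal and every trace, and $h$ is faithful. So $K_{red}$ is simple, and $h$ is its only trace.
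\end{proof}

\begin{corollary}
Let $n\geq2$ and $1\leq s\leq\infty$. Then $A_h^s(n)_{red}$ has the Dixmier property if $n\geq5$, or if $n\geq3$ and $s\geq2$. In all other cases it is not simple.
\end{corollary}

\begin{proof}
For $s=1$ and $n\geq5$ this is Theorem 8.2. For $s\geq2$ and $n\geq3$ we apply Theorem 7.1. Here $K_1\cap K_2=\mathbb C$, because the map $A_s(n)\to C(S_n)$ is injective on $K_1$, and a function on $S_n$ which depends only on the value at $1$, and also only on the value at $2$, is constant.

For $n=2$ the generator $u_{11}$ of $A_s(2)$ is a nontrivial central projection. For $s=1$ and $n\leq4$ the algebra is amenable \cite{ban}, so the counit is a character of the reduced algebra.
\end{proof}

\section{Concluding remarks}

Theorem 5.2 takes two things as input: the fusion rules of the $K$-bimodules, and the comodules over the coalgebras $A_{\mathbf c}$ with their contractions. The second input reduces to the fusion rules of the $A_c$ when $L=\mathbb C$. In general it is part of the problem, because for $K=\mathbb C$ and $B$ commutative the algebra $W$ is the amalgamated free product of the $A_c$.

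Corollary 8.3 decides Conjecture 10.4 of \cite{bve} for the quantum reflection groups, and lists the small values of $n$ that have to be excluded from it. We make no claim about that conjecture for the other free quantum groups.

\begin{thebibliography}{99}

\bibitem{ban}T. Banica, Symmetries of a generic coaction, {\em Math. Ann.} {\bf 314} (1999), 763--780.

\bibitem{bve}T. Banica and R. Vergnioux, Fusion rules for quantum reflection groups, arXiv:0805.4801.

\bibitem{bic}J. Bichon, Free wreath product by the quantum permutation group, {\em Algebr. Represent. Theory} {\bf 7} (2004), 343--362.

\bibitem{bra}M. Brannan, Reduced operator algebras of trace-preserving quantum automorphism groups, {\em Doc. Math.} {\bf 18} (2013), 1349--1402.

\bibitem{coh}P.M. Cohn, On the free product of associative rings, {\em Math. Z.} {\bf 71} (1959), 380--398.

\bibitem{dvv}A. De Rijdt and N. Vander Vennet, Actions of monoidally equivalent compact quantum groups and applications to probabilistic boundaries, {\em Ann. Inst. Fourier} {\bf 60} (2010), 169--216.

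\bibitem{dob}J. van Dobben de Bruyn, A. Freslon, P.N. Kar, D.E. Roberson and P. Zeman, Free inhomogeneous wreath product of quantum groups, arXiv:2504.13826.

\bibitem{fpi}P. Fima and L. Pittau, The free wreath product of a compact quantum group by a quantum automorphism group, {\em J. Funct. Anal.} {\bf 271} (2016), 1996--2043.

\bibitem{fqi}P. Fima and Y. Qiu, Free wreath products by finite quantum groups, arXiv:2512.11477.

\bibitem{ft1}P. Fima and A. Troupel, Operator algebras of free wreath products, arXiv:2302.01130.

\bibitem{ft2}P. Fima and A. Troupel, Generalized free wreath products and their operator algebras, arXiv:2504.00596.

\bibitem{fre}A. Freslon, Free wreath products with amalgamation, arXiv:2109.01387.

\bibitem{ghj}F.M. Goodman, P. de la Harpe and V.F.R. Jones, {\em Coxeter graphs and towers of algebras}, Springer (1989).

\bibitem{hzs}U. Haagerup and L. Zsid\'o, Sur la propri\'et\'e de Dixmier pour les $C^*$-alg\`ebres, {\em C. R. Acad. Sci. Paris} {\bf 298} (1984), 173--176.

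\bibitem{iso}Y. Isono, On bi-exactness of discrete quantum groups, arXiv:1308.5103.

\bibitem{iva}N.A. Ivanov, On the structure of some reduced amalgamated free product $C^*$-algebras, arXiv:0705.3919.

\bibitem{lem}F. Lemeux, The fusion rules of some free wreath product quantum groups and applications, arXiv:1311.6115.

\bibitem{lta}F. Lemeux and P. Tarrago, Free wreath product quantum groups: the monoidal category, approximation properties and free probability, arXiv:1411.4124.

\bibitem{mue}M. M\"uger, From subfactors to categories and topology I, {\em J. Pure Appl. Algebra} {\bf 180} (2003), 81--157.

\bibitem{nya}S. Neshveyev and M. Yamashita, Categorically Morita equivalent compact quantum groups, {\em Doc. Math.} {\bf 23} (2018), 2165--2216.

\bibitem{pow}R.T. Powers, Simplicity of the $C^*$-algebra associated with the free group on two generators, {\em Duke Math. J.} {\bf 42} (1975), 151--156.

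\bibitem{qiu}Y. Qiu, Representation category of free wreath product of classical groups, arXiv:2604.02571.

\bibitem{sol}P.M. So\l tan, Quantum Bohr compactification, {\em Illinois J. Math.} {\bf 49} (2005), 1245--1270.

\bibitem{twa}P. Tarrago and J. Wahl, Free wreath product quantum groups and standard invariants of subfactors, arXiv:1609.01931.

\bibitem{vve}S. Vaes and R. Vergnioux, The boundary of universal discrete quantum groups, exactness, and factoriality, {\em Duke Math. J.} {\bf 140} (2007), 35--84.

\bibitem{val}M. Valvekens, Some remarks on free products of rigid $C^*$-2-categories, arXiv:2008.12994.

\bibitem{wah}J. Wahl, A note on reduced and von Neumann algebraic free wreath products, arXiv:1411.4861.

\bibitem{wan}S. Wang, Free products of compact quantum groups, {\em Comm. Math. Phys.} {\bf 167} (1995), 671--692.

\bibitem{wor}S.L. Woronowicz, Compact matrix pseudogroups, {\em Comm. Math. Phys.} {\bf 111} (1987), 613--665.

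\end{thebibliography}

\end{document}
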